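\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\setcounter{tocdepth}{1}

\title[Trace forms and power-free discriminants]
{Integral trace forms of totally real fields with power-free discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral trace form is known to determine a totally real field of
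fundamental discriminant. Cyclic cubic fields show that this can fail
once ramification of index three is allowed. We prove that for
primitive fields the failure disappears in large degree. There is an
absolute constant $A$ such that a totally real field of degree at least
$k^A$, with no intermediate subfields and with $k$-th-power-free
discriminant, is determined among all number fields by its trace zero
form. The ramified primes may be tame or wild, and their number and size
are unrestricted. For cube-free discriminants the integral trace form is
a complete invariant in large degree with no hypothesis on subfields. We
also show that the trace zero form determines $100\%$ of the totally
real $S_n$-fields of degree $n=3,4,5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalities}
Let $K$ be a totally real field of degree $n$. The form $\tr_{K/\Q}(x^2)$
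makes the maximal order $O_K$ into a Euclidean lattice, whose
determinant is the discriminant $d_K$. We write $O_K^0$ for the
sublattice of elements of trace zero, and $q_K$ for the form restricted
to it. The lattice $O_K$ determines $q_K$ (see \S\ref{basic}), so $q_K$ is
the weaker invariant.

\begin{question}\label{Q}
For which totally real fields $K$ can the field be recovered from $q_K$?
\end{question}

Mantilla-Soler \cite{M} recovered the totally real cubic fields of
fundamental discriminant by means of Bhargava's composition laws. He
also showed that cyclic cubic fields of equal discriminant have
isometric forms. The strongest general results known to us are those of
Mantilla-Soler and Rivera \cite{MR}. They prove that the lattice $O_K$
is a complete invariant for totally real fields of fundamental
discriminant, and for those of squarefree different. They also prove
that it separates totally real $S_n$-fields under a ramification bound,
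which requires the \emph{product} of the primes having a ramification
index greater than $2$ to be at most $\sqrt n$. The case of fundamental
discriminant is carried over to trace zero forms and shapes in
\cite{MR2}, under conditions on $n$.

In each degree, then, these results allow only finitely many primes to
ramify with index greater than $2$. Our purpose is to allow all primes
to do so.

\begin{defi}
A number field $K$ is \emph{determined by its trace zero form} if every
number field $L$ with $\langle O_L^0,q_L\rangle\cong\langle
O_K^0,q_K\rangle$ is isomorphic to $K$. It is \emph{primitive} if its
only subfields are $\Q$ and $K$. For $k\ge2$ we put
\[ d_K^{[k]}=\prod_{p^k\mid d_K}p^{v_p(d_K)}. \]
\end{defi}

\noindent\textbf{Theorem A} (Theorem \ref{main} below). \textit{There is
an absolute constant $A$ with the following property. Let $k\ge2$, and
let $K$ be a primitive, totally real field of degree $n\ge k^A$. Suppose
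that $d_K$ is $k$-th-power-free or, more generally, that
$d_K>(d_K^{[k]})^n$. Then $K$ is determined by its trace zero form.}

\subsection{Outline of the paper}
Section \ref{basic} attaches an orthogonal matrix of algebraic numbers
to an isometry of trace forms, and bounds its denominators. Its entries
are the Casimir elements introduced in \cite{MR}.

\subsubsection{Fields that are not determined}
Section \ref{examples} shows that both hypotheses of Theorem A are
needed. The conclusion fails for some primitive fields of prime degree
$n$ with $n$-th-power-free discriminant. It also fails for some
imprimitive fields of arbitrarily large degree with fourth-power-free
discriminant.

\subsubsection{Main results}
Fourth powers cannot be replaced by cubes in the last examples.

\medskip
\noindent\textbf{Theorem B} (Theorem \ref{cubefree} below). \textit{The
integral trace form is a complete invariant for totally real fields of
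degree at least $3^A$ and cube-free discriminant.}
\medskip

A simpler argument, given in Section \ref{simple}, applies in every
degree and to every Galois group.

\medskip
\noindent\textbf{Theorem C} (Theorem \ref{alldeg} and Corollary
\ref{density} below). \textit{A totally real field $K$ of degree $n\ge3$
with $d_K>(2n\,d_K^{[2]})^{3n^4}$ is determined by its trace zero form.
In particular, so are $100\%$ of the totally real $S_n$-fields of degree
$n=3,4,5$, ordered by discriminant.}
\medskip

The method of \cite{MR} needs the Casimir elements to have small
denominators. Under the hypotheses of Theorem A we have no bound for
these denominators in terms of $n$, and we argue in three steps. Suppose
that $K\not\cong L$ and, for simplicity, that $d_K$ is
$k$-th-power-free.
\begin{itemize}
\item[i)] An entry of the matrix has a pole at $p\nmid n$ only if both
its row and its column are ramified. So the entries have height about
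$kn^{-2}\log d_K$.
\item[ii)] This height is so small, compared with the discriminant, that
the $n$ embeddings of $K$ become points on one algebraic curve of degree
$k^{O(1)}$. The embeddings of $L$ become rational functions on that
curve.
\item[iii)] The Riemann--Roch theorem gives identities of small height
satisfied by these functions. A trace computation shows that the
identities must degenerate at the ramified primes, and their height is
too small for this to happen.
\end{itemize}
These steps occupy Sections \ref{heights} and \ref{curves}. The
comparison in ii) is a two-variable form of the classical inequality
between heights and discriminants (see \cite{Sil}).

\section{Basic facts}\label{basic}

Let $K$ be totally real of degree $n\ge3$. A field $L$ with the same
integral trace form, or the same trace zero form, is also totally real
of degree $n$. By the inequality of the means, $\pm1$ are the only
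nonzero $x\in O_K$ with $\tr(x^2)\le n$. Hence an isometry $O_K\to O_L$
sends $1$ to $\pm1$, and $O_K^0$ onto $O_L^0$.

Let $O_K^\perp$ be the orthogonal projection of $O_K$ to the trace zero
hyperplane. Its similarity class is the \emph{shape} of $K$.

\begin{defi}
An isometry $\phi:K\to L$ of rational trace forms is \emph{admissible}
if $\phi(1)=1$, and either $\phi(O_K^0)=O_L^0$ or
$\phi(O_K^\perp)=O_L^\perp$.
\end{defi}

Every isometry $O_K^0\to O_L^0$ or $O_K^\perp\to O_L^\perp$ extends to an
admissible one. Fix an admissible $\phi$. The determinants of
$O_K^\perp$ and $O_K^0$ are $d_K/n$ and $nd_K/t^2$, where
$\tr(O_K)=t\Z$ and $t\mid n$. Therefore
\begin{equation}\label{discs}
|v_p(d_L)-v_p(d_K)|\le 2v_p(n)\quad\text{for every prime }p.
\end{equation}

Let $N\subset\mathbb R$ be the compositum of the Galois closures
$\widetilde K$ and $\Lt$. Put $G=\Gal(N/\Q)$, and let $\Sigma$ and $T$ be
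the sets of embeddings of $K$ and $L$ in $N$. We identify $K\otimes N$
with $N^\Sigma$, and write $u(\sigma)$ for the coordinates of $u$. The
trace form becomes the dot product. The group $G$ acts through the
factor $N$, and $(gu)(g\sigma)=g(u(\sigma))$. Let $e_\sigma$ and
$f_\tau$ be the standard bases of $K\otimes N$ and $L\otimes N$.

For a basis $\alpha_i$ of $K$ with trace-dual basis $\alpha_i^*$, put
\[ c=\sum_i\alpha_i^*\otimes\phi(\alpha_i)\in K\otimes L,\qquad
r_\tau=(1\otimes\tau)(c),\qquad c_{\sigma\tau}=r_\tau(\sigma). \]
The element $c$ does not depend on the basis. We have
$r_\tau=\phi^{-1}(f_\tau)$ and $gr_\tau=r_{g\tau}$. So the real matrix
$(c_{\sigma\tau})$ is orthogonal, and its rows and columns have sum $1$.

For each prime $p$ fix an extension of $v_p$ to $N$, with $v_p(p)=1$.
Let $N_p$ be the completion, $E_p$ its maximal unramified subfield, and
$\OO_p$ the ring of integers of $E_p$. The algebra $K\otimes E_p$ is a
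product of totally ramified extensions $K'=E_p\sigma(K)$ of $E_p$, one
for each orbit of the inertia group on $\Sigma$. The same holds for $L$.
We call the factors $K'\otimes_{E_p}L'$ of $K\otimes L\otimes E_p$
\emph{blocks}.

Let $\delta_\sigma=v_p(\sigma\mathfrak d_K)$, where $\mathfrak d_K$ is
the different, and define $\delta_\tau$ likewise. Call $\sigma$
\emph{ramified} if the inertia group moves it. Then $\delta_\sigma\ge1/2$
if $\sigma$ is ramified, and $\delta_\sigma=0$ otherwise. Since
$\sum_\sigma\delta_\sigma=v_p(d_K)$, at most $2v_p(d_K)$ embeddings are
ramified. A superscript $\vee$ denotes the trace dual of a lattice.

\begin{lemma}\label{denoms}
\begin{itemize}
\item[(a)] Suppose that $p\nmid n$, or that $\phi(O_K)=O_L$. After
tensoring with $\Z_p$ we have
\[ c\in(O_K\otimes O_L^\vee)\cap(O_K^\vee\otimes O_L). \]
In particular $v_p(c_{\sigma\tau})\ge-\min(\delta_\sigma,\delta_\tau)$,
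and $r_\tau\in O_K\otimes\OO_p$ for unramified $\tau$. If $p\mid d_K$,
then $c\notin O_K\otimes O_L\otimes\Z_p$.
\item[(b)] For every $p$ we have
$v_p(c_{\sigma\tau}-c_{\sigma\tau'})\ge
-(\delta_\sigma+\delta_\tau+\delta_{\tau'})$.
\item[(c)] If all but at most two coordinates of $r_\tau$ are
$v_p$-integral, then all are.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p\nmid n$, then $O_K$ agrees at $p$ with both $\Z\oplus O_K^0$
and $\Z\oplus O_K^\perp$. So in all cases $\phi$ carries $O_K$ to $O_L$,
and $O_K^\vee$ to $O_L^\vee$, at $p$. Now compute $c$ with a basis of
$O_K$ and with a basis of $O_K^\vee$. The first computation also shows
that $c\in O_K\otimes O_L\otimes\Z_p$ would force $O_K^\vee=O_K$ at $p$.

(b) Let $\OO$ be the ring of integers of $N_p$. For an integral basis,
$e_\sigma=\sum\alpha_i\otimes\sigma(\alpha_i^*)$. Thus
$ae_\sigma\in O_K\otimes\OO$ when $v_p(a)\ge\delta_\sigma$, and similarly
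for $f_\tau$. If $\phi(O_K^0)=O_L^0$, take
$v_p(a)=\delta_\tau+\delta_{\tau'}$. Then
$a(f_\tau-f_{\tau'})\in O_L^0\otimes\OO$, so $a(r_\tau-r_{\tau'})$ has
integral coordinates. If $\phi(O_K^\perp)=O_L^\perp$, take
$v_p(a)=\delta_\sigma$. Then $\phi(ae_\sigma)\in O_L\otimes\OO+N_p\cdot1$,
so the differences of its coordinates $ac_{\sigma\tau}$ are integral.

(c) The coordinates have sum $1$ and sum of squares $1$, so their second
elementary symmetric function vanishes. It follows that the two
coordinates in question have integral sum and integral product.
\end{proof}

The next lemma is the trace computation of step iii).

\begin{lemma}\label{local}
Let $K',L'$ be totally ramified extensions of $E_p$ of degrees prime to
$p$. With tensor products over $\OO_p$, put
\[ \Lambda=O_{K'}\otimes O_{L'},\qquad
\Lambda'=(O_{K'}\otimes O_{L'}^\vee)\cap(O_{K'}^\vee\otimes O_{L'}). \]
Let $x\in\Lambda'$. If there are $P,Q\in\Lambda$ with $Px\in\Lambda$ and
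$P+Qx\in\Lambda^\times$, then $x\in\Lambda$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is local. Its maximal ideal $\mathfrak m$ is generated
by uniformizers $\pi$ of $K'$ and $\pi'$ of $L'$, and
$\Lambda=\OO_p+\mathfrak m$. The set $\Lambda'$ is a $\Lambda$-module
containing $\Lambda$. For $w\in\Lambda'$ we have
$(1\otimes\tr_{L'/E_p})(w)\in O_{K'}$. So the trace of $\pi w$ to $E_p$
lies in $\tr_{K'/E_p}(\pi O_{K'})\subset p\OO_p$. By symmetry the same
holds for $\pi'w$. Hence every element of $\mathfrak m\Lambda'$ has trace
in $p\OO_p$.

A unit of $\Lambda$ is congruent modulo $\mathfrak m$ to some
$a\in\OO_p^\times$, so its trace is congruent to the unit
$[K':E_p][L':E_p]a$. Thus $\mathfrak m\Lambda'$ contains no unit of
$\Lambda$. If $P$ is a unit, we are done. Otherwise $Qx$ is a unit of
$\Lambda$, so $Q\notin\mathfrak m$, and again $x\in\Lambda$.
\end{proof}

Write $\E$ for the average over $g\in G$. The absolute logarithmic height
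of $\alpha\in N$ is $h(\alpha)=\E\log^+|g\alpha|+h_f(\alpha)$, where
\[ h_f(\alpha)=\sum_p\log p\cdot\E\max(0,-v_p(g\alpha)). \]
For $\alpha\ne0$ we have $h(\alpha)=h(\alpha^{-1})$, and therefore
\begin{equation}\label{product}
\sum_p\log p\cdot\E\,|v_p(g\alpha)|\le2h(\alpha).
\end{equation}
We will often use the elementary bound
$h(f(\alpha_1,\dots,\alpha_s))\le\log\|f\|_1+\sum_i(\deg_if)h(\alpha_i)$.
Here $f$ is a nonzero polynomial over $\Z$, and $\|f\|_1$ is the sum of
the absolute values of its coefficients.

\begin{lemma}\label{cramer}
Let $N'$ be a subfield of $N$. Let $u_0,\dots,u_s\in(K\otimes N')^j$ have
coordinates of height at most $B$, where $B\ge1$. If $u_0$ is a
$\Qb$-linear combination of $u_1,\dots,u_s$, then it is an $N'$-linear
combination of them with coefficients of height $O(s^2B)$.
\end{lemma}

\begin{proof}
Extension of scalars does not change ranks. So $u_0$ is an $N'$-linear
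combination of a maximal independent subset of $u_1,\dots,u_s$. By
Cramer's rule, its coefficients are quotients of determinants of size at
most $s$ in the coordinates.
\end{proof}

\section{Cyclic extensions with isometric trace forms}\label{examples}

Let $n$ be an odd prime. Conner and Perlis \cite[Chapter IV]{CP} proved
that cyclic fields of degree $n$ and equal discriminant have isometric
integral trace forms. For distinct primes $p_1,p_2\equiv1\pmod n$ there
are $n-1$ such fields of discriminant $(p_1p_2)^{n-1}$. So Theorem A
would be false with $k=n$. A relative version of this example shows the
need for primitivity.

\begin{proposition}\label{imprim}
For every $m\ge2$ there are non-isomorphic totally real fields of degree
$3m$ with fourth-power-free discriminant and isometric integral trace
forms.
\end{proposition}

\begin{proof}
By Kedlaya \cite{Ked} there is a totally real field $F$ of degree $m$
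with squarefree discriminant. Let $\omega$ be a primitive cube root of
unity. Adjoin to $F(\omega)$ the cube roots of all elements of
$F^\times$ that generate the cube of an ideal. This is a finite
extension, and we choose primes $p_1,\dots,p_t$ that split completely in
its Galois closure. Choose $\mathfrak p_i\mid p_i$ in $F$. By class field
theory $F$ has a cubic character $\chi_i$ of conductor $\mathfrak p_i$.
The characters $\prod\chi_i^{\pm1}$ define $2^{t-1}$ cyclic cubic
extensions $K/F$ of conductor $\mathfrak f=\prod\mathfrak p_i$. They are
totally real, and $d_K=d_F^3(p_1\cdots p_t)^2$. They lie in at least
$2^{t-1}/(3m)$ isomorphism classes. It is enough to bound the number of
their trace forms independently of $t$.

The kernel of $\tr_{K/F}$ is a line over $F(\omega)$, with $\omega$ acting
as a generator of $\Gal(K/F)$. Let $W$ be the $O_{F(\omega)}$-span of its
intersection with $O_K$. Then
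\[ 3(O_F\oplus W)\subset O_K\subset\tfrac13(O_F\oplus W), \]
so it suffices to bound the number of isometry classes of $W$. The form
$\tr_{K/F}(xy)$ on $W$ is invariant under $\omega$. It is therefore
isometric to $\tr_{F(\omega)/F}(\alpha x\bar y)$ on an ideal
$\mathfrak a$, where $\alpha\in F^\times$ and $\mathfrak a$ is one of a
fixed set of ideal class representatives. By the inclusions above, the
discriminant ideal of this form is $\mathfrak f^2$ times one of boundedly
many ideals. This leaves boundedly many choices for the ideal
$(\alpha)$, and so for $\alpha$ modulo squares of units.
\end{proof}

\section{Fields with many simply ramified primes}\label{simple}

For $\sigma\ne\sigma'$ in $\Sigma$ and $\tau\ne\tau'$ in $T$, put
\[ \gamma=\phi(e_\sigma-e_{\sigma'})\cdot(f_\tau-f_{\tau'})
=c_{\sigma\tau}-c_{\sigma\tau'}-c_{\sigma'\tau}+c_{\sigma'\tau'}. \]
Then $\gamma^2\le4$, and $\gamma^2$ depends only on the two unordered
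pairs.

\begin{lemma}\label{roots}
Suppose that the transpositions $(\sigma\,\sigma')$ and $(\tau\,\tau')$
are induced by elements of $G$. If $\gamma^2=4$, then $K\cong L$.
\end{lemma}

\begin{proof}
We have $\phi(e_\sigma-e_{\sigma'})=\pm(f_\tau-f_{\tau'})$. Consider the
graph on $\Sigma$ with edges $\{g\sigma,g\sigma'\}$ for $g\in G$. The
transposition of the ends of any edge preserves this graph. Hence its
components are complete graphs, and by transitivity they have a common
size $m\ge2$. So the $G$-orbit of $e_\sigma-e_{\sigma'}$ is a root system
whose components have type $A_{m-1}$. The same applies to $L$, and $\phi$
maps one root system onto the other.

Let $w_\sigma$ be $e_\sigma$ minus the average of the basis vectors in
its component, and define $w_\beta$ for $\beta\in T$ in the same way. An
automorphism of the root system $A_{m-1}$ is a permutation of the
coordinates, up to sign. Thus $\phi(w_\sigma)=\pm w_\beta$ for some
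$\beta$. Then $\sigma$ and $\beta$ have the same stabilizer in $G$, which
means that $\sigma(K)=\beta(L)$.
\end{proof}

\begin{theorem}\label{alldeg}
Let $K$ be a totally real field of degree $n\ge3$ with
$d_K>(2n\,d_K^{[2]})^{3n^4}$. If there is an admissible isometry
$K\to L$, then $K\cong L$.
\end{theorem}

\begin{proof}
Suppose that $K\not\cong L$, and put $B=2n\,d_K^{[2]}$. Write $d_K=Mu$
and $d_L=Mu'$, where $M$ is the largest divisor of $d_K$ prime to $B$.
Then $M$ is squarefree, $u\le B$, and $u'\le n^2B$ by \eqref{discs}. By
Lemma \ref{denoms}(a) and (c), all the $c_{\sigma\tau}$ are integral at
the primes not dividing $B$. By part (b), each $uu'\gamma$ is then an
algebraic integer.

Let $p\mid M$. The inertia group acts on $\Sigma$ and $T$ through
transpositions $(\sigma\,\sigma')$ and $(\tau\,\tau')$. For
$\beta\notin\{\tau,\tau'\}$ we have $r_\beta\in O_K\otimes\OO_p$, so
$c_{\sigma\beta}\equiv c_{\sigma'\beta}$ modulo the maximal ideal. Hence
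the coordinates $a,a'$ of $\phi(e_\sigma-e_{\sigma'})$ at $\tau,\tau'$
satisfy $a+a'\equiv0$ and $a^2+a'^2\equiv2$. It follows that
$\gamma^2=(a-a')^2\equiv4$ for these two pairs. By Lemma \ref{roots},
$\gamma^2\ne4$.

Take the product of $(uu')^2(4-\gamma^2)$ over all choices of two
unordered pairs for which $\gamma^2\ne4$. It has at most $n^4/4$ factors
and is fixed by $G$, so it is a nonzero rational integer. We have shown
that it is divisible by $M$. Thus $M\le(2uu')^{n^4/2}\le B^{2n^4}$, and
$d_K\le B^{3n^4}$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{density}
Let $n=3$, $4$ or $5$. Among the totally real $S_n$-fields of degree $n$,
ordered by discriminant, those determined by their trace zero form have
density $1$.
\end{cor}

\begin{proof}
Bhargava \cite[Theorem 1.3]{Bh} proves that the count of these fields
with prescribed local conditions is asymptotic to the discriminant bound
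times a product of local masses. The conditions must allow, for all
large $p$, every algebra whose discriminant is not divisible by $p^2$.
In particular, the fields with $p^2\nmid d_K$ for all $p>B$ have density
$\prod_{p>B}(1-O(p^{-2}))$, which tends to $1$ as $B\to\infty$. For these
fields $d_K^{[2]}$ is bounded in terms of $B$. So Theorem \ref{alldeg}
applies to all but finitely many of them.
\end{proof}

\section{Trace forms and heights}\label{heights}

From here until Theorem \ref{main} we assume that $k\ge2$, that $K$ is
primitive of degree $n\ge k^A$ with $d_K\ne d_K^{[k]}$, that
$\phi:K\to L$ is admissible, and that $K\not\cong L$. Implied constants
are absolute, and $A$ is taken large in terms of them.

\begin{lemma}\label{alt}
The image of $\Gal(N/\Lt)$ in the symmetric group of $\Sigma$ contains
$A_n$.
\end{lemma}

\begin{proof}
In a primitive group of degree $n$ that does not contain $A_n$, every
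nontrivial element moves at least $(\sqrt n-1)/2$ points. This is due to
Bochert and Babai; see \cite[\S\S5.3--5.4]{DM}. Some prime has
$0<v_p(d_K)<k$, and its inertia group moves fewer than $2k$ embeddings.
So $\Gal(\widetilde K/\Q)$ contains $A_n$.

The image in question is a normal subgroup, so it contains $A_n$ unless
$\widetilde K\subset\Lt$. In that case $\Gal(\Lt/\Q)$ has order at least
$n!/2$. It is then $A_n$ or $S_n$, and $\widetilde K=\Lt$. For $n>6$ the
subgroups of index $n$ in these groups are all conjugate, which would
give $K\cong L$.
\end{proof}

We record three consequences. The group $G$ is transitive on
$\Sigma\times T$. For $\sigma\ne\sigma'$ and a uniformly random $g\in G$,
the pair $(g\sigma,g\sigma')$ is uniform among pairs of distinct
embeddings, even after conditioning on the action of $g$ on $T$. Finally,
the coordinates of an element of $K\otimes\Lt$ are conjugate to each
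other, and they are either all equal or pairwise distinct.

Call $p$ \emph{mild} if $p>k$, $p\nmid n$ and $0<v_p(d_K)<k$. At a mild
prime the ramification indices of $K$ and $L$ are at most $k$, so the
ramification is tame. Put
\[ M=\prod_{p\text{ mild}}p^{v_p(d_K)},\qquad H=\frac{n^2d_K}{M},\qquad
\eta=\frac{k\log M}{n^2}+\frac{\log H}{n}. \]
By \eqref{discs}, both $d_K/M$ and $d_L/M$ are at most $H$. Fix distinct
$\tau_0,\tau_1\in T$, and put
\[ x_\tau=r_\tau-r_{\tau_0}\in K\otimes\Lt,\qquad y=x_{\tau_1}. \]
For $\tau\ne\tau_0$ the vector $x_\tau$ is nonzero and has trace zero. Its
coordinates are therefore nonzero and pairwise distinct.

\begin{lemma}\label{small}
We have $\eta\ge\frac18\log(n/2)$. Every coordinate of every $x_\tau$ has
height $O(\eta)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a coordinate of $x_\tau$, where $\tau\ne\tau_0$. At a mild
prime, Lemma \ref{denoms}(a) gives
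\[ \E\max(0,-v_p(g\alpha))\le
\frac2{n^2}\sum_{\sigma\in\Sigma,\ \beta\in T}\min(\delta_\sigma,\delta_\beta)
\le\frac{4k\,v_p(d_K)}{n^2}. \]
At any other prime, Lemma \ref{denoms}(b) bounds the same average by
$(v_p(d_K)+2v_p(d_L))/n$. Hence $h_f(\alpha)\le4\eta$.

Each $r_{g\tau}-r_{g\tau_0}$ has squared length $2$, so
$\E|g\alpha|^2=2/n$. The product formula and Jensen's inequality give
$h_f(\alpha)\ge-\E\log|g\alpha|\ge\frac12\log(n/2)$. This proves the
first assertion. The second follows because $|g\alpha|\le2$.
\end{proof}

Most of the remaining work goes into showing that $M^k<H^n$. Suppose,
until the end of the proof of Proposition \ref{key}, that this is false.
Then $M>1$ and
\begin{equation}\label{star}
\eta\le\frac{2k\log M}{n^2}.
\end{equation}
By a \emph{$\rho$-sum} we mean a sum of at most $\rho$ terms
$\lambda x_\tau$, where $\tau\in T$ and $\lambda$ is an integer with
$0\le\lambda\le n$.

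\begin{proposition}\label{relation}
Let $\rho\ge1$ satisfy $4k(\rho+2)\le n$, and let $z$ be a $\rho$-sum.
Then $(y,z)$ is a zero of a nonzero polynomial in $\Lt[Y,Z]$ of degree
$O(k\rho)$.
\end{proposition}

\begin{proof}
Let $j\ge1$ and $s=(j+1)^2$. Suppose that the monomials $u_1,\dots,u_s$
of degree at most $j$ in each of $y,z$ are linearly independent over
$\Lt$. We must show that $j=O(k\rho)$. The monomials remain independent
over $N$. So $s\le n$, and there are $\sigma_1,\dots,\sigma_s$ with
\[ \Delta=\det(u_a(\sigma_b))_{1\le a,b\le s}\ne0. \]
By Lemma \ref{small} we have $\log n=O(\eta)$, and the coordinates of $y$
and $z$ have height $O(\rho\eta)$. The determinant has $s!$ terms, and
degree at most $j$ in each of $2s$ such coordinates. Thus
\begin{equation}\label{upper}
h(\Delta)=O(sj\rho\eta).
\end{equation}

Let $p$ be mild. At most $\rho+2$ embeddings of $L$ occur in $y$ and $z$,
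counting $\tau_0$. Each has ramified image under a random $g$ with
probability at most $2k/n$. So with probability at least $1/2$ all their
images are unramified. Assume that $g$ has this property. Then each
$gu_a$ lies in $O_K\otimes\OO_p$.

Consider an inertia orbit of size $e$ in $\Sigma$, with corresponding
field $K'$, and write $O_{K'}=\OO_p[\pi]$ for a uniformizer $\pi$. On
this orbit the coordinates of $gu_a$ are the values of one polynomial
over $\OO_p$ at the conjugates of $\pi$. Hence
$g\Delta=\det((gu_a)(g\sigma_b))$ is a value of a polynomial over $\OO_p$
in $s$ variables, which is alternating in the variables that belong to
any one orbit. Such a polynomial is divisible by the product of the
corresponding Vandermonde determinants. So each unordered pair among
$g\sigma_1,\dots,g\sigma_s$ that lies in an orbit of size $e$ contributes
at least $1/e$ to $v_p(g\Delta)$.

An orbit of size $e$ contains $e(e-1)$ ordered pairs of distinct
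elements, and by tameness the sum of $e-1$ over the orbits is
$v_p(d_K)$. The condition imposed on $g$ concerns only its action on $T$.
By Lemma \ref{alt} we obtain
\[ \E\,|v_p(g\Delta)|\ge\frac12\binom s2\frac{v_p(d_K)}{n(n-1)}. \]
Now \eqref{product} gives $s(s-1)n^{-2}\log M\le8h(\Delta)$. Together with
\eqref{upper} and \eqref{star} this yields $s-1=O(j\rho k)$, and so
$j=O(k\rho)$.
\end{proof}

\section{From trace forms to algebraic curves}\label{curves}

By Proposition \ref{relation} we can fix integers $\rho=O(k)$ and
$\ell=O(k^2)$, with $2^\rho>\ell$, such that $(y,z)$ satisfies a relation
of degree at most $\ell$ for every $\rho$-sum $z$. Since $A$ is large, we
have $n>\ell^4$ and $n\ge4k(\rho+2)$.

A tuple $(y,z,\dots)$ of elements of $K\otimes\Lt$ defines $n$ distinct
points $(y(\sigma),z(\sigma),\dots)$, which we call its \emph{points}.
Suppose that they lie on a curve of degree less than $n$ which is stable
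under $\Gal(\Qb/\Lt)$. Then they all lie on one irreducible component
over $\Qb$. Indeed, the stabilizer of a component has index less than
$n$. By Lemma \ref{alt} it still induces at least $A_n$ on $\Sigma$, so it
is transitive on the points.

For a $\rho$-sum $z$, the points of $(y,z)$ thus lie on an irreducible
plane curve $C_z:\Phi_z=0$ over $\Qb$, of degree at most $\ell$. By
B\'ezout's theorem, every polynomial of degree at most $\ell^2$ that
vanishes at these points is a multiple of $\Phi_z$. In particular $C_z$
is unique, and it is stable under $\Gal(\Qb/\Lt)$. The function $Y$ is
not constant on $C_z$. We put $e(z)=[\Qb(C_z):\Qb(Y)]\le\ell$.

\begin{lemma}\label{onecurve}
There is a $\rho$-sum $z$ with the following property. For every
$\tau\ne\tau_0$, the points of $(y,z,x_\tau)$ lie on an irreducible space
curve $\Gamma_\tau$ of degree at most $\ell^2$, which projects
birationally to $C_z$.
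\end{lemma}

\begin{proof}
For any $\rho$-sum $z$, the equations $\Phi_z(Y,Z)=0$ and
$\Phi_{x_\tau}(Y,X)=0$ define distinct irreducible surfaces. Their
intersection is a Galois stable curve of degree at most $\ell^2$. Let
$\Gamma_\tau$ be a component containing all the points of
$(y,z,x_\tau)$. Since $Y$ is not constant on $\Gamma_\tau$, this curve
dominates $C_z$.

Let $j\le\rho$ be the largest integer for which some $j$-sum $z$ has
$e(z)\ge2^j$, and take such a $z$. This makes sense because $z=0$ works
for $j=0$. Since $2^\rho>\ell$, we have $j<\rho$. Suppose that some
$\Gamma_\tau\to C_z$ is not birational. Then the degree of
$\Qb(\Gamma_\tau)$ over $\Qb(Y)$ lies between $2e(z)$ and $\ell^2$. By
the usual proof of the primitive element theorem, $Z+\lambda X$
generates this extension for some integer $0\le\lambda\le\ell^4$. Put
$z'=z+\lambda x_\tau$, which is a $(j+1)$-sum. The closure of the image of
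$\Gamma_\tau$ under $(Y,Z+\lambda X)$ is irreducible, has degree at most
$\ell^2$, and contains the points of $(y,z')$. So it is $C_{z'}$, and
$e(z')\ge2^{j+1}$. This contradicts the choice of $j$.
\end{proof}

Fix such a $z$, and write $C=C_z$ and $\Phi=\Phi_z$. Let $T_0$ consist of
$\tau_0$, $\tau_1$ and the embeddings occurring in $z$, so that
$|T_0|\le\rho+2$. Let $N_0$ be the compositum of the fields $\tau(L)$ for
$\tau\in T_0$.

Apply Lemma \ref{cramer} to the monomials in $y,z$ of degree at most
$\deg\Phi$. The relation among them is unique up to a scalar. We may
therefore scale $\Phi$ so that its coefficients lie in $N_0$ and have
height at most $k^{O(1)}\eta$. Put
\[ b=\frac{\partial\Phi}{\partial Z}(y,z)\in K\otimes N_0. \]
The polynomial $\partial\Phi/\partial Z$ is nonzero and has smaller
degree than $\Phi$, so $b\ne0$. Hence all coordinates of $b$ are nonzero.
They have height at most $k^{O(1)}\eta$. It is essential that this one
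element $b$ serves for all $\tau$ in the next statement.

\begin{proposition}\label{identities}
For every $\tau\in T$ there are polynomials $P_\tau,Q_\tau,R_\tau$ over
the compositum $N_0\tau(L)$, of degree at most $4\ell^2$ and with
coefficients of height at most $k^{O(1)}\eta$, such that
\begin{equation}\label{PQR}
P_\tau(y,z)+Q_\tau(y,z)\,x_\tau=b,\qquad P_\tau(y,z)\,x_\tau=R_\tau(y,z).
\end{equation}
\end{proposition}

\begin{proof}
The system \eqref{PQR} is linear in the $k^{O(1)}$ unknown coefficients.
By Lemma \ref{cramer} it is enough to solve it over $\Qb$, with no
condition on heights. For $\tau=\tau_0$ take
$P_\tau=\partial\Phi/\partial Z$ and $Q_\tau=R_\tau=0$.

Let $\tau\ne\tau_0$. Let $\overline C$ be the projective closure of $C$,
let $\widetilde C$ be its normalization, and let $D$ be the pullback to
$\widetilde C$ of the line at infinity. By Lemma \ref{onecurve}, the
coordinate $X$ on $\Gamma_\tau$ is a rational function on $\widetilde C$.
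It is not constant, because $x_\tau$ has distinct coordinates. Its
divisors $D_0$ of zeros and $D_\infty$ of poles are disjoint, and each
has degree at most $\ell^2$.

Put $t=3\ell^2$. The divisor $tD-D_0-D_\infty$ has degree at least
$\ell^2$, which exceeds twice the genus of $\widetilde C$. So its $H^1$
vanishes, and
\[ H^0(tD)=H^0(tD-D_\infty)+H^0(tD-D_0). \]
Decomposing the constant $1$ in this way gives $1=P+QX$, with
$P,Q\in H^0(tD-D_\infty)$. The functions $P$, $Q$ and $R=PX$ all lie in
$H^0(tD)$.

We now use the classical fact that the partial derivatives of the
equation of a plane curve lie in the conductor of its normalization
(polar curves are adjoint; see \cite[Chapter IV]{Ser} for the duality
that underlies this). It shows that, for $f\in H^0(tD)$, the product
$f\,\partial\Phi/\partial Z$ is a section of
$\OO_{\overline C}(t+\deg\Phi-1)$. Line bundles on $\mathbb P^2$ have
vanishing $H^1$, so this section is the restriction of a polynomial in
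$Y,Z$ of degree at most $t+\ell\le4\ell^2$. Let $P_\tau,Q_\tau,R_\tau$ be
the polynomials obtained from $P,Q,R$. Then
$P_\tau+Q_\tau X-\partial\Phi/\partial Z$ and $P_\tau X-R_\tau$ vanish
identically on the irreducible curve $\Gamma_\tau$. In particular they
vanish at the points of $(y,z,x_\tau)$.
\end{proof}

\begin{proposition}\label{key}
We have $M^k<H^n$.
\end{proposition}

\begin{proof}
We have been assuming the contrary. Let $S$ be the set consisting of the
coordinates of $b$ and the nonzero coefficients of all the
$P_\tau,Q_\tau,R_\tau$. It has at most $nk^{O(1)}$ elements, each of
height at most $k^{O(1)}\eta$.

\medskip
\noindent\textbf{Claim.} \textit{Let $p$ be mild, and let $g\in G$ be
such that every embedding in $gT_0$ is unramified at $p$. Then
$|v_p(g\alpha)|\ge1/k$ for some $\alpha\in S$.}
\medskip

By Lemma \ref{denoms}(a) there is a block $K'\otimes_{E_p}L'$ in which the
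component $c'$ of $c$ lies in $\Lambda'$ but not in $\Lambda$, in the
notation of Lemma \ref{local}. Choose $\sigma$ and $\tau$ so that
$g\sigma$ and $g\tau$ lie in the inertia orbits defining this block.
Identify $K'$ with $E_p\cdot g\sigma(K)$, and $L'$ with
$E_p\cdot g\tau(L)$.

By hypothesis $gN_0\subset E_p$. So the coefficients of
$gP_\tau,gQ_\tau,gR_\tau$ lie in $L'$, and $gb$ lies in $K\otimes E_p$,
with component $g(b(\sigma))$ in $K'$. Both fields have ramification
index at most $k$. If the claim fails, the coefficients therefore lie in
$O_{L'}$, and $g(b(\sigma))$ is a unit of $O_{K'}$.

Now apply $g$ to \eqref{PQR}, and project from $K\otimes L'$ to
$K'\otimes_{E_p}L'$. The elements $gy$, $gz$ and $r_{g\tau_0}$ lie in
$O_K\otimes\OO_p$, so they project into $O_{K'}$. The element $r_{g\tau}$
projects to $c'$. Hence $gx_\tau$ projects to an element
$x\in c'+\Lambda$, and we obtain $P,Q\in\Lambda$ with $Px\in\Lambda$ and
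$P+Qx\in\Lambda^\times$. Lemma \ref{local} gives $x\in\Lambda$, so
$c'\in\Lambda$. This contradiction proves the claim.

Since $4k|T_0|\le n$, the hypothesis of the claim holds, for each mild
$p$, for at least half of the elements of $G$. Thus
\[ \sum_{\alpha\in S}\E\,|v_p(g\alpha)|\ge\frac1{2k}. \]
Multiply by $\log p$ and sum over the mild primes, whose product is at
least $M^{1/k}$. By \eqref{product} and \eqref{star},
\[ \frac{\log M}{2k^2}\le2\sum_{\alpha\in S}h(\alpha)\le nk^{O(1)}\eta
\le\frac{k^{O(1)}\log M}{n}. \]
As $M>1$, this gives $n\le k^{O(1)}$, which is false when $A$ is large.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $A$ with the following property. Let
$k\ge2$, and let $K$ be a primitive, totally real field of degree
$n\ge k^A$ with $d_K>(d_K^{[k]})^n$. If there is an admissible isometry
$K\to L$, then $K\cong L$.
\end{theorem}

\begin{proof}
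Suppose that $K\not\cong L$. Since $d_K\ne d_K^{[k]}$, the assumptions
made at the start of Section \ref{heights} hold. Proposition \ref{key}
gives $\eta<2(\log H)/n$. By Lemma \ref{small},
\[ \log H>\frac n{16}\log\frac n2. \]
A prime with $0<v_p(d_K)<k$ that is not mild divides $k!\,n$. Hence
$H\le n^2(k!\,n)^k\,d_K^{[k]}$. For large $A$ the lower bound for $H$
implies that $n^2(k!\,n)^k\le H^{1/3}$, and so
$H\le(d_K^{[k]})^{3/2}$. Using Proposition \ref{key} again, we get
\[ d_K\le MH\le H^{n/2+1}\le(d_K^{[k]})^n, \]
contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{cubefree}
Let $K$ be a totally real field of degree at least $3^A$ with cube-free
discriminant. Every number field $L$ whose integral trace form is
isometric to that of $K$ is isomorphic to $K$.
\end{theorem}

\begin{proof}
We have $d_L=d_K$, and there is an admissible $\phi$ with
$\phi(O_K)=O_L$. If either field is primitive, apply Theorem \ref{main}
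with $k=3$. Otherwise let $F$ be a field strictly between $\Q$ and $K$.
Since $d_K=d_F^{[K:F]}\,\mathrm{Nm}(\mathfrak d_{K/F})$ is cube-free and
$d_F>1$, we have $[K:F]=2$. Moreover $d_F$ is squarefree, hence odd, and
it is prime to $\mathrm{Nm}(\mathfrak d_{K/F})$. So all ramification
indices of $K$ are at most $2$. The same holds for $L$, and we finish
with the integrality argument of \cite{MR}.

At $p=2$ a ramified $\sigma$ has $\delta_\sigma\ge1$, so there are at
most two of them. By Lemma \ref{denoms}(a) and (c), all the
$c_{\sigma\tau}$ are integral at $2$. At an odd prime, Lemma
\ref{denoms}(a) leaves only the blocks in which $K'=E_p(\pi)$ and
$L'=E_p(\pi')$, with $\pi^2,\pi'^2\in p\OO_p^\times$. There $\Lambda'$ is
spanned by $1$, $\pi\otimes1$, $1\otimes\pi'$ and
$(\pi\otimes\pi')/p$, all of which are integral.

So the $c_{\sigma\tau}$ are algebraic integers with all conjugates in
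$[-1,1]$, and taking norms shows that each is $0$ or $\pm1$. The matrix
$(c_{\sigma\tau})$ is orthogonal with row sums $1$, so it is a
permutation matrix. It defines a $G$-equivariant bijection
$\Sigma\to T$, and hence $K\cong L$.
\end{proof}

\subsection{Observations}
Theorem \ref{main} also applies to the shape, which forgets the scale of
the lattice.

\begin{cor}
Let $k\ge2$, and let $K$ and $L$ be totally real fields of degree
$n\ge k^A$ with $k$-th-power-free discriminants. If $K$ is primitive and
the two fields have the same shape, then $K\cong L$.
\end{cor}

\begin{proof}
The form on $O_K^\perp$ is isometric to $\lambda$ times the form on
$O_L^\perp$, for some positive rational $\lambda$. Comparing determinants
gives $\lambda^{n-1}=d_K/d_L$. Since $|v_p(d_K/d_L)|<k<n-1$ for all $p$,
we have $\lambda=1$. So there is an admissible isometry.
\end{proof}

Question \ref{Q} is not settled in full by these results. The constant
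$A$ is effectively computable, but we have not computed it. Section
\ref{examples} shows only that $A>1$, so exponents between $n^{1/A}$ and
$n$ are left open. Corollary \ref{density} would extend to any degree in
which the proportion of fields with $d_K^{[2]}>B$ is known to tend to
zero as $B\to\infty$.

\begin{thebibliography}{9}

\bibitem{Bh} M. Bhargava, \emph{The geometric sieve and the density of
squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{CP} P. E. Conner and R. Perlis, \emph{A survey of trace forms of
algebraic number fields}, World Scientific, Singapore, 1984.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups},
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Ked} K. S. Kedlaya, \emph{A construction of polynomials with
squarefree discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012),
3025--3033.

\bibitem{M} G. Mantilla-Soler, \emph{Integral trace forms associated to
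cubic extensions}, Algebra Number Theory \textbf{4} (2010), 681--699.

\bibitem{MR} G. Mantilla-Soler and C. Rivera, \emph{The integral trace
form as a complete invariant for real $S_n$ number fields}, Doc. Math.
\textbf{27} (2022); arXiv:1812.03133.

\bibitem{MR2} G. Mantilla-Soler and C. Rivera-Guaca, \emph{A proof of a
conjecture on trace-zero forms and shapes of number fields},
arXiv:1907.09134.

\bibitem{Ser} J.-P. Serre, \emph{Algebraic groups and class fields},
Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Sil} J. H. Silverman, \emph{Lower bounds for height functions},
Duke Math. J. \textbf{51} (1984), 395--403.

\end{thebibliography}

\end{document}
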